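\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb,enumitem}

\setlist[enumerate]{nosep}
\setlist[enumerate,1]{label=\textup{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\wnabla}{\widetilde{\nabla}}
\newcommand{\QK}{\mathcal{QK}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\End}{End}

\makeatletter
\newcommand{\mythanks}{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\title{Constant curvature from non-degenerate homogeneous structures of
linear type: a short unified proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

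\begin{abstract}
  Luj\'an and Swann proved that a pseudo-K\"ahler, para-K\"ahler,
  pseudo-quaternion K\"ahler or para-quaternion K\"ahler manifold with a
  non-degenerate homogeneous structure of linear type is locally a space
  form of the corresponding geometry.  We give one short proof for all
  four cases.  It uses the Ricci identity for a single vector field, the
  pair symmetry of the curvature tensor and one application of the second
  Bianchi identity.  Local existence of these structures and
  incompleteness of the indefinite metrics follow from the same
  differential equation.
\end{abstract}

\mythanks{\emph{MSC2020:} Primary 53C30, Secondary 53C26, 53C50, 53C55.}
\mythanks{\emph{Key words and phrases:} homogeneous structure, linear
type, $\e$-K\"ahler, $\e$-quaternion K\"ahler, space form.}

\tableofcontents

\section{Introduction}

By a theorem of Ambrose and Singer \cite{AS}, a complete simply-connected
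Riemannian manifold is homogeneous exactly when it carries a tensor field
$S$ such that the connection $\nabla-S$ makes the metric, the Riemann
curvature and $S$ itself parallel.  There are versions for manifolds with
additional structure \cite{Kir} and for indefinite metrics \cite{GO}; the
monograph \cite{CC} surveys the subject.  Such \emph{homogeneous
structures} are sorted into classes by the action of the structure group
\cite{TV,Fin,BGO}.  Those of \emph{linear type} are the ones built from a
vector field $\xi$ and possibly some auxiliary vector fields.  They are
\emph{non-degenerate} if $\xi$ is not null.

For positive definite metrics, a non-zero structure of linear type forces
the curvature of a hyperbolic space.  This is due to Tricerri and Vanhecke
\cite{TV} in the real case, to Gadea, Montesinos Amilibia and Mu\~noz
Masqu\'e \cite{GMM} in the K\"ahler case, and to Castrill\'on L\'opez,
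Gadea and Swann \cite{CGS} in the quaternion K\"ahler case.  In indefinite
signature, degenerate structures behave differently (see \cite{CL}), but
non-degenerate ones still force constant curvature.  For the real case see
\cite{GO}.  For the pseudo-K\"ahler, para-K\"ahler, pseudo-quaternion
K\"ahler and para-quaternion K\"ahler cases this is the main result of
Luj\'an and Swann \cite[Theorems 4.2 and~4.4]{LS}, who also show that the
auxiliary fields vanish.

The proof in \cite{LS} consists of two separate arguments.  The
$\e$-K\"ahler one, which adapts \cite{GMM}, begins with a series of
contractions of the second Bianchi identity showing that the metric is
Einstein.  The $\e$-quaternion K\"ahler one starts from the Einstein
property and the curvature decomposition of such manifolds, and removes
the trace-free part by contraction.  Both then eliminate the auxiliary
fields by evaluating $R(X,Y)\xi$ on various pairs of vectors.

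Here we prove the full result by one argument, which takes no traces and
uses neither the Einstein condition nor a curvature decomposition.  The
idea is to eliminate the auxiliary fields \emph{first}.  Modulo the
complex or quaternionic line through $\xi$, the derivative $\nabla\xi$ is
a constant multiple of the identity.  Modulo that line the Ricci identity
for $\xi$ is therefore very simple, and pair symmetry of the curvature
gives $S_\xi=0$.  Self-adjointness of the Jacobi operator of $\xi$ then
shows that the auxiliary fields are zero.  Finally, the second Bianchi
identity with one argument equal to $\xi$ determines the curvature.

Several ingredients are borrowed.  Computing $R(X,Y)\xi$ from $\nabla\xi$,
subtracting the model curvature, and applying the second Bianchi identity
to the difference all occur in \cite{LS}.  Our last step is the familiar
computation for a vector field in the nullity of a curvature tensor;
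compare \cite{DP} for vector fields in the kernel of the quaternionic Weyl
tensor.  Writing the model curvature in terms of a Hermitian form is
classical.  The contribution of this paper is the argument of
Lemma~\ref{lem:beta}, and the reversal of order that it allows.  No result
from the works cited is used in our proofs.

Section~\ref{sec:prelim} sets up a notation common to the four geometries,
and Section~\ref{sec:linear} expresses structures of linear type in it.
The main theorem is proved in Section~\ref{sec:main}.  In
Section~\ref{sec:complete} we recover the existence and incompleteness
theorems of \cite{LS} without constructing the homogeneous models.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $(M,g)$ is a connected pseudo-Riemannian manifold with
Levi-Civita connection $\nabla$ and curvature
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

\subsection{$\e$-K\"ahler and $\e$-quaternion K\"ahler geometry}

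\begin{definition}
  Let $Q\subset\mathfrak{so}(TM)$ be a $\nabla$-parallel subbundle.  We
  call $(M,g,Q)$
  \begin{enumerate}
  \item \emph{$\e$-K\"ahler} if $Q$ is spanned by a parallel section
    $J=J_1$ with $J^2=\e=\e_1=\pm1$;
  \item \emph{$\e$-quaternion K\"ahler} if $Q$ has local bases
    $J_1,J_2,J_3$ with $J_a^2=\e_a$ and $J_1J_2=J_3$, where
    $\e=(\e_1,\e_2,\e_3)$ is $(-1,-1,-1)$ or $(-1,1,1)$.
  \end{enumerate}
\end{definition}

From now on $(M,g,Q)$ is of either kind, with $\dim M\geqslant4$ in
case~(a) and $\dim M\geqslant8$ in case~(b).  The orientation condition
imposed in \cite{LS} in case~(b) will not be needed.  Sums over $a$ have
one term or three, as appropriate.

Put $\K=\R\,\mathrm{id}\oplus Q\subset\End(TM)$.  This is a parallel
bundle of algebras whose fibres are copies of the complex numbers, the
para-complex numbers, the quaternions or the para-quaternions.  The
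$g$-adjoint $q\mapsto\bar q$ is the conjugation of $\K$, and we write
$\re q=\frac12(q+\bar q)$.  Define a $\K$-valued form by
\begin{equation*}
  h(X,Y)=g(X,Y)+\sum_a\e_a\,g(J_aX,Y)J_a.
\end{equation*}
Since $\re(J_aJ_b)=\e_a\delta_{ab}$, this form is characterized by
\begin{equation}\label{eq:h-char}
  \re\bigl(q\,h(X,Y)\bigr)=g(qX,Y)\qquad\text{for all }q\in\K.
\end{equation}
Hence $h$ is globally defined, and it is parallel for every connection
that preserves $g$ and $Q$.  From the two descriptions we read off
\begin{equation*}
  h(qX,Y)=q\,h(X,Y),\qquad h(Y,X)=\overline{h(X,Y)},\qquad h(X,X)=g(X,X).
\end{equation*}
It follows that, for any $X$ and $Y$, the endomorphism
\begin{equation*}
  X\wedge Y\colon Z\longmapsto h(Z,Y)X-h(Z,X)Y
\end{equation*}
commutes with $\K$.  It is also skew-adjoint, because
$g(h(Z,Y)X,Z)=\re\bigl(h(Z,Y)h(X,Z)\bigr)$ is symmetric in $X$ and $Y$, as
one sees by conjugating.

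\begin{lemma}\label{lem:split}
  Let $v\in T_pM$ be non-null, $L=\K v$ and $U=\{Y: h(Y,v)=0\}$.  Then
  $q\mapsto qv$ is injective and $T_pM=L\oplus U$ is an orthogonal sum of
  $\K$-invariant subspaces.  Moreover, $U$ contains a non-null vector, so
  $\K$ acts faithfully on $U$.
\end{lemma}

\begin{proof}
  We have $h(qv,v)=g(v,v)q$, which gives injectivity and $L\cap U=0$.
  Also $X-g(v,v)^{-1}h(X,v)v\in U$ for every $X$.  Invariance is clear,
  and orthogonality follows from \eqref{eq:h-char}.  Thus $U$ is
  non-degenerate, and it is non-zero by our assumption on $\dim M$.
\end{proof}

\subsection{Constant sectional curvature}

Set
\begin{equation}\label{eq:R0}
  R^0(X,Y)Z=h(Z,Y)X-h(Z,X)Y+\bigl(h(X,Y)-h(Y,X)\bigr)Z.
\end{equation}
Expanding $h$ gives the usual expression
\begin{multline*}
  R^0(X,Y)Z=g(Y,Z)X-g(X,Z)Y\\
  -\sum_a\e_a\bigl(g(J_aY,Z)J_aX-g(J_aX,Z)J_aY-2g(J_aX,Y)J_aZ\bigr).
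\end{multline*}

\begin{definition}
  We say that $(M,g,Q)$ has \emph{constant $\e$-holomorphic}, respectively
  \emph{$\e$-quaternion}, \emph{sectional curvature} $c$ if
  $R=\frac c4R^0$.
\end{definition}

In that case $c$ is the sectional curvature of every non-degenerate plane
spanned by $X$ and $J_aX$.  So the meaning of $c$ does not depend on the
sign convention for $R$.

By \eqref{eq:R0}, $R^0(X,Y)$ is the sum of $X\wedge Y$ and an element of
$Q$, and the cyclic sum of $R^0(X,Y)Z$ vanishes.  Thus $R^0$ is an
algebraic curvature tensor with $[R^0(X,Y),\K]\subset\K$, and it is
parallel whenever $h$ is.  We also have $[R(X,Y),\K]\subset\K$, because
$\K$ is a parallel subbundle of $\End(TM)$.  Consequently, for any
constant $\lambda$, the tensor $A=R+\lambda R^0$ satisfies
\begin{gather}
  g(A(X,Y)Z,W)=g(A(Z,W)X,Y),\label{eq:pair}\\
  [A(X,Y),\K]\subset\K,\label{eq:norm}\\
  (\nabla_XA)(Y,Z)+(\nabla_YA)(Z,X)+(\nabla_ZA)(X,Y)=0.\label{eq:bianchi}
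\end{gather}

\section{Homogeneous structures of linear type}
\label{sec:linear}

\begin{definition}
  A $(1,2)$-tensor field $S$ on $(M,g,Q)$ is a \emph{homogeneous
  structure} if the connection $\wnabla=\nabla-S$ preserves $g$ and $Q$
  and satisfies
  \begin{equation*}
    \wnabla R=0,\qquad\wnabla S=0.
  \end{equation*}
  It is of \emph{linear type} if locally
  \begin{multline}\label{eq:S-real}
    S_XY=g(X,Y)\xi-g(\xi,Y)X\\
    +\sum_a\e_a\bigl(g(X,J_aY)J_a\xi-g(\xi,J_aY)J_aX\bigr)+\beta(X)Y
  \end{multline}
  for a vector field $\xi$ and a $Q$-valued one-form $\beta$.  It is then
  \emph{non-degenerate} if $g(\xi,\xi)\ne0$.
\end{definition}

These are the structures considered in \cite[\S3]{LS}.  Preservation of
$Q$ is expressed there as $\wnabla J=0$ or $\wnabla\Omega=0$, where
$\Omega$ is the canonical four-form.  The form $\beta$ is written in terms
of auxiliary vector fields:
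\begin{equation}\label{eq:zeta}
  \beta(X)=-2g(\zeta,JX)J,\qquad\text{respectively}\qquad
  \beta(X)=\sum_ag(X,\zeta^a)J_a.
\end{equation}
The class $\QK_3^\e$ consists of the $\e$-quaternion K\"ahler structures
\eqref{eq:S-real} with $\beta=0$.

In terms of $h$, formula \eqref{eq:S-real} becomes
\begin{equation}\label{eq:S}
  S_XY=h(Y,X)\xi-h(Y,\xi)X+\beta(X)Y,
\end{equation}
that is, $S_X=\xi\wedge X+\beta(X)$.  So for any tensor of this form,
$\wnabla$ automatically preserves $g$ and $Q$, and hence also $h$ and
$R^0$.  The next fact is known (see \cite{BGO,LS}); we include its proof.

\begin{lemma}\label{lem:parallel}
  A tensor field $S$ of the form \eqref{eq:S} determines $\xi$ and
  $\beta$, which are therefore globally defined.  Moreover, $\wnabla S=0$
  if and only if $\wnabla\xi=0$ and $\wnabla\beta=0$.
\end{lemma}

\begin{proof}
  Given a non-null $Y$, Lemma~\ref{lem:split} provides a non-null $X$ with
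  $h(X,Y)=0$.  Then $g(S_XY,X)=-g(\xi,Y)g(X,X)$.  Non-null vectors span,
  so $S$ determines $\xi$, and then $\beta$.  Since $\wnabla h=0$, the
  tensor $\wnabla_ZS$ is given by \eqref{eq:S} with
  $(\wnabla_Z\xi,\wnabla_Z\beta)$ in place of $(\xi,\beta)$.  By the first
  part, it vanishes exactly when this pair does.
\end{proof}

\section{Non-degenerate structures and constant curvature}
\label{sec:main}

Let $S$ be a non-degenerate homogeneous structure of linear type.  By
Lemma~\ref{lem:parallel}, $\lambda=g(\xi,\xi)$ is a non-zero constant and
$\nabla_X\xi=S_X\xi$, that is,
\begin{equation}\label{eq:xi}
  \nabla_X\xi=\phi(X)\xi-\lambda X,\qquad\text{where}\quad
  \phi(X)=h(\xi,X)+\beta(X)\in\K.
\end{equation}
Put $A=R+\lambda R^0$, so that $\wnabla A=0$.  Let $TM=L\oplus U$, with
$L=\K\xi$, be the splitting of Lemma~\ref{lem:split}.  We shall prove that
$\beta=0$ and $A=0$.

\begin{lemma}\label{lem:ricci}
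  With $\psi(X,Y)=(\nabla_X\beta)(Y)-\phi(X)\beta(Y)\in\K$, we have
  \begin{equation}\label{eq:ricci}
    A(X,Y)\xi=\lambda\bigl(\beta(X)Y-\beta(Y)X\bigr)
    +\bigl(\psi(X,Y)-\psi(Y,X)\bigr)\xi.
  \end{equation}
\end{lemma}

\begin{proof}
  From \eqref{eq:xi} and $\nabla h=0$ we get
  \begin{align*}
    (\nabla_X\phi)(Y)
    &=\phi(X)h(\xi,Y)-\lambda h(X,Y)+(\nabla_X\beta)(Y)\\
    &=\phi(X)\phi(Y)-\lambda h(X,Y)+\psi(X,Y).
  \end{align*}
  Therefore
  \begin{align*}
    \nabla^2_{X,Y}\xi
    &=(\nabla_X\phi)(Y)\xi+\phi(Y)\nabla_X\xi\\
    &=\bigl(\phi(X)\phi(Y)+\phi(Y)\phi(X)\bigr)\xi
      -\lambda\bigl(h(X,Y)\xi+h(\xi,Y)X\bigr)\\
    &\qquad-\lambda\beta(Y)X+\psi(X,Y)\xi.
  \end{align*}
  Now form $R(X,Y)\xi=\nabla^2_{X,Y}\xi-\nabla^2_{Y,X}\xi$.  The first
  term is symmetric and drops out, and the second contributes
  $-\lambda R^0(X,Y)\xi$ by \eqref{eq:R0}.
\end{proof}

\begin{lemma}\label{lem:beta}
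  We have $\beta=0$ and $\nabla_\xi=\wnabla_\xi$.
\end{lemma}

\begin{proof}
  Let $q\in\K$ and $Y,Z\in U$.  By \eqref{eq:norm},
  $A(\xi,Y)q\xi\equiv qA(\xi,Y)\xi$ modulo $L$.  Hence \eqref{eq:ricci},
  read modulo $L$, gives
  \begin{align*}
    g(A(\xi,Y)q\xi,Z)&=\lambda g(q\beta(\xi)Y,Z),\\
    g(A(q\xi,Z)\xi,Y)&=\lambda g(\beta(q\xi)Z,Y)
    =-\lambda g(\beta(q\xi)Y,Z).
  \end{align*}
  The left-hand sides are equal by \eqref{eq:pair}.  As $U$ is
  non-degenerate and $\K$ acts faithfully on it,
  \begin{equation*}
    \beta(q\xi)=-q\beta(\xi).
  \end{equation*}
  The choice $q=1$ yields $\beta(\xi)=0$, and so $\beta$ vanishes on $L$.
  In particular $S_\xi=\xi\wedge\xi+\beta(\xi)=0$, which says that
  $\nabla_\xi=\wnabla_\xi$.

  It follows that $\nabla_\xi\beta=0$.  Since $\phi(\xi)=\lambda$ and
  $\beta|_L=0$, for every $X\in TM$ we have
  \begin{equation*}
    \psi(\xi,X)=-\lambda\beta(X),\qquad
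    \psi(X,\xi)=(\nabla_X\beta)(\xi)=-\beta(\nabla_X\xi)=\lambda\beta(X).
  \end{equation*}
  Thus \eqref{eq:ricci} gives
  \begin{equation*}
    A(\xi,X)\xi=-3\lambda\beta(X)\xi.
  \end{equation*}
  This endomorphism of $TM$ takes values in $L$.  It is self-adjoint by
  \eqref{eq:pair} and vanishes on $L$, so it also takes values in
  $L^\perp=U$.  Hence it is zero, and $\beta=0$.
\end{proof}

\begin{theorem}[Luj\'an--Swann]\label{thm:main}
  Let $S$ be a non-degenerate homogeneous structure of linear type on a
  connected manifold $(M,g,Q)$.
  \begin{enumerate}
  \item If $M$ is $\e$-K\"ahler of dimension at least $4$, then $\zeta=0$
    and $M$ has constant $\e$-holomorphic sectional curvature
    $-4g(\xi,\xi)$.
  \item If $M$ is $\e$-quaternion K\"ahler of dimension at least $8$, then
    $S\in\QK_3^\e$ and $M$ has constant $\e$-quaternion sectional
    curvature $-4g(\xi,\xi)$.
  \end{enumerate}
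\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:beta} we have $\beta=0$, so the auxiliary fields in
  \eqref{eq:zeta} vanish, and $\nabla_\xi A=\wnabla_\xi A=0$.  Now
  \eqref{eq:ricci} reads $A(X,Y)\xi=0$, whence $A(\xi,\cdot)=0$ by
  \eqref{eq:pair}.  Differentiating gives
  $(\nabla_XA)(\xi,Y)=-A(\nabla_X\xi,Y)$.  The Bianchi identity
  \eqref{eq:bianchi} with $Z=\xi$ therefore becomes
  \begin{equation*}
    A(\nabla_X\xi,Y)+A(X,\nabla_Y\xi)=0.
  \end{equation*}
  By \eqref{eq:xi}, $\nabla_X\xi=-\lambda X$ for $X\in U$.  For $X=q\xi$
  with $q\in Q$ we have $h(\xi,X)=-\lambda q$, so
  $\nabla_X\xi=-2\lambda X$.  No two of these eigenvalues add up to zero,
  so $A(X,Y)=0$ whenever $X,Y\in U\cup Q\xi$.  Since
  $TM=\R\xi\oplus Q\xi\oplus U$ and $A(\xi,\cdot)=0$, we conclude that
  $A=0$.  This is the required equation $R=-g(\xi,\xi)R^0$.
\end{proof}

\begin{remark}
  The equation $\wnabla R=0$ was used only in the last proof, and only in
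  the direction of $\xi$.  So $\wnabla S=0$ alone forces $\beta=0$, and
  the theorem holds with $\wnabla R=0$ weakened to $\wnabla_\xi R=0$.
  With $Q=0$ and $\dim M\geqslant2$, the same proof gives the real case of
  \cite{TV,GO}.
\end{remark}

\section{Local existence and completeness}
\label{sec:complete}

The following results contain Theorems 5.1 and~5.2 of \cite{LS}.  They are
proved there by computing the transitive Lie algebra in each of the four
geometries, a description that we do not reproduce.  Here both come from
equation \eqref{eq:xi} with $\beta=0$, namely
\begin{equation}\label{eq:xi0}
  \nabla_X\xi=h(\xi,X)\xi-\lambda X.
\end{equation}

\begin{theorem}\label{thm:exists}
  Suppose that $(M,g,Q)$ has constant $\e$-holomorphic or $\e$-quaternion
  sectional curvature $c\ne0$, and let $v\in T_pM$ satisfy $g(v,v)=-c/4$.
  Then a neighbourhood of $p$ carries a non-degenerate homogeneous
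  structure of linear type with $\xi_p=v$.  In particular, if $g$ is
  indefinite, such structures exist near every point.
\end{theorem}

\begin{theorem}\label{thm:incomplete}
  If $(M,g,Q)$ carries a non-degenerate homogeneous structure of linear
  type and $g$ is indefinite, then $M$ has incomplete space-like,
  time-like and null geodesics.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:exists}]
  Put $\lambda=-c/4$ and regard \eqref{eq:xi0} as a total differential
  system for $\xi$.  Its Frobenius condition says that, for every value of
  $\xi$, the expression $\nabla^2_{X,Y}\xi-\nabla^2_{Y,X}\xi$ computed
  formally from the system equals $R(X,Y)\xi$.  The proof of
  Lemma~\ref{lem:ricci} is this computation, as it uses only the equation
  and the constancy of $\lambda$.  So the condition is
  $(R+\lambda R^0)(X,Y)\xi=0$, which holds by hypothesis.

  Let $\xi$ be the solution with $\xi_p=v$ on a connected neighbourhood of
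  $p$.  The function $u=g(\xi,\xi)-\lambda$ satisfies $X(u)=2g(\xi,X)u$
  and $u(p)=0$, so $u=0$.  Define $S$ by \eqref{eq:S} with $\beta=0$.
  Then \eqref{eq:xi0} says that $\wnabla\xi=0$, so $\wnabla S=0$ by
  Lemma~\ref{lem:parallel}.  Finally, $\wnabla R=-\lambda\wnabla R^0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incomplete}]
  By Lemma~\ref{lem:beta}, $\xi$ satisfies \eqref{eq:xi0} with
  $\lambda=g(\xi,\xi)$.  Fix $p\in M$.  We first find $Y\in U_p$ with
  $\lambda g(Y,Y)<0$.  If every $\e_a$ is $-1$, then $\lambda g$ is
  positive definite on $L$, so such a $Y$ exists because $g$ is
  indefinite.  If some $\e_a$ is $1$, then $J_a$ reverses the sign of $g$
  on $U$, and again $Y$ exists.

  Let $\gamma$ be the geodesic with $\dot\gamma(0)=\lambda^{-1}\xi+Y$.
  The constant
  \begin{equation*}
    k=\lambda g(\dot\gamma,\dot\gamma)=1+\lambda g(Y,Y)
  \end{equation*}
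  is less than $1$.  By rescaling $Y$ we can make it negative, zero or
  positive, so $\gamma$ can have any causal character.  Use parallel
  transport to identify the fibres of $\K$ along $\gamma$ with a fixed
  algebra.  By \eqref{eq:xi0}, $f=h(\xi,\dot\gamma)$ satisfies
  \begin{equation*}
    \dot f=h(f\xi-\lambda\dot\gamma,\dot\gamma)=f^2-k,\qquad f(0)=1.
  \end{equation*}
  By uniqueness, $f$ is the real solution of this problem.  That solution
  tends to infinity at the finite time $\int_1^\infty(s^2-k)^{-1}\,ds$, so
  $\gamma$ cannot be extended to that time.
\end{proof}

\begin{remark}
  This Riccati equation is, in essence, the geodesic equation solved in
  \cite[Lemma~5.3]{LS}.  There it arises on a totally geodesic surface,
  which is found by means of involutions of the homogeneous model.
\end{remark}

\end{document}
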